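\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Capa}{Cap}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{The Extremal K\"ahler Flow from a Positive Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a K\"ahler class on a closed complex manifold, and let $G$ be a compact group of automorphisms preserving it. Simanca solved the extremal flow equation for a short time, starting from a smooth $G$-invariant metric. We solve it for all time, starting from singular data. Let $\Theta\in\Omega$ be an invariant closed positive current whose non-pluripolar Monge--Amp\`ere mass is not zero. We prove that there is a solution, smooth for $t>0$ and tending to $\Theta$ in capacity as $t\to0$, if and only if the Lelong numbers of $\Theta$ vanish. This covers all invariant currents of finite energy, and it includes the pseudo-Calabi flow as the case of the trivial group. When $G$ is maximal, these solutions converge exponentially fast to an extremal metric whenever $\Omega$ contains one. Uniqueness for singular data, and the case of zero mass, are left open.
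\end{abstract}

\maketitle

\section{Introduction}
We study the initial value problem for the extremal flow
\begin{equation}\label{flow}
\partial_t\om_t=\Pi_t\rho_t-\rho_t
\end{equation}
when the initial condition is a closed positive current. Here $\om_t$ is a path of K\"ahler metrics in a fixed class $\Omega$, invariant under a compact group $G$, and $\rho_t$ is its Ricci form. The form $\Pi_t\rho_t$ is cohomologous to $\rho_t$, and its trace is the projection of the scalar curvature onto a space of holomorphy potentials. Simanca \cite{si} introduced this equation for a maximal compact group $G$, in which case its fixed points are the extremal metrics of Calabi. His main theorem says that a smooth initial metric determines a unique solution for a short time.

The K\"ahler--Ricci flow shows what more one may hope for. Cao \cite{cao} proved that it exists for all time when it preserves the K\"ahler class. Guedj and Zeriahi \cite{gz} showed that it can be started from any closed positive current with zero Lelong numbers, and that it becomes smooth at once. Positive Lelong numbers, on the other hand, survive for a while; see Di Nezza and Lu \cite{dl}. These results depend on the comparison principle. No such principle is available for (\ref{flow}), because $\Pi_t\rho_t$ is found by inverting the Laplacian of the evolving metric.

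For trivial $G$, equation (\ref{flow}) is the pseudo-Calabi flow. Chen and Zheng \cite{cz} solved it for a short time from potentials of class $C^{2,\beta}$. Cheng and Tian \cite{ct} proved smoothing estimates for initial volume forms that are uniformly close to a smooth one. Very recently, Chen, Cheng and Xu \cite{ccx} and, independently, Tian and Zheng \cite{tz} proved that the pseudo-Calabi flow of any smooth metric exists for all time, and that it converges when the $K$-energy is proper. As far as we know, no earlier result allows general unbounded potentials, or singular Monge--Amp\`ere measures, as initial data.

Our main result, Theorem \ref{main}, concerns a $G$-invariant closed positive current $\Theta\in\Omega$ whose non-pluripolar Monge--Amp\`ere mass is not zero. It says that \emph{$\Theta$ is the initial value, in the sense of capacity, of a solution of {\rm(\ref{flow})} that is smooth for $t>0$ if and only if all of its Lelong numbers vanish, and that the solution then exists for all time.} There is no hypothesis on the manifold or on the class. Every invariant current with bounded potential, of finite energy, or of full mass is an admissible initial condition. So is $(1-\ep)\Theta+\ep\om$, for any invariant closed positive $\Theta\in\Omega$ with zero Lelong numbers, any invariant metric $\om\in\Omega$ and any $\ep\in(0,1)$. Theorem \ref{conv} adds that, for maximal $G$, these solutions converge exponentially fast to an extremal metric as soon as $\Omega$ contains one. We do not prove uniqueness for singular data, and we do not treat currents of zero mass.

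The proof starts from a pointwise bound for the non-local term by a quasi-plurisubharmonic function. This bound asks only that some fixed fraction of the volume lie where the potential is not too negative. Averaging the bounding functions in time gives a barrier that takes the place of the comparison principle. With it we show that the fraction just mentioned persists, that almost all of the remaining volume joins it immediately, and then that the volume form becomes bounded. From there on we follow the strategy of \cite{ct}, and use the H\"older estimate of \cite{ccx,tz} for the linearized Monge--Amp\`ere equation. Along the way we extend the long time existence theorem of \cite{ccx,tz} to smooth solutions of (\ref{flow}) with non-zero extremal vector field.

In \S\ref{s2} we write the flow as a scalar equation and collect the results that we quote. In \S\ref{s3} we bound its pseudo-differential term. The estimates along the flow occupy \S\ref{s4}, and in \S\ref{s5} we deduce existence, the necessity of the condition on Lelong numbers, and convergence. We close with remarks on what remains open.

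\section{The flow equation and positive currents}\label{s2}
Let $(M,J)$ be a closed connected complex manifold of dimension $n$ with a K\"ahler class $\Omega$, and let $G$ be any compact group of automorphisms preserving $\Omega$. We fix a $G$-invariant metric $\om\in\Omega$, with Ricci form $\rho$. All constants may depend on these data.

Let $\cH$ be the set of smooth functions $\vp$ with $\om_\vp=\om+\ddb\vp>0$, and let $\cH_G$ be the subset of invariant ones. We put
$$\mu_\vp=\frac{\om_\vp^n}{\Omega^n},\qquad \nu=\frac{\om^n}{\Omega^n},\qquad F=\log\frac{\om_\vp^n}{\om^n},\qquad v=\tr_\vp\om ,$$
where $\tr_\vp$ is the trace with respect to $\om_\vp$. We write $\Delta=\tr_\vp\ddb$ and $\langle\n f,\n f'\rangle={\rm Re}\,g_\vp^{j\bar k}f_jf'_{\bar k}$, so that $\int f\Delta f'\,d\mu_\vp=-\int\langle\n f,\n f'\rangle\,d\mu_\vp$. A subscript $0$ on $\Delta$, or on a norm or inner product, refers to $\om$. The Ricci form of $\om_\vp$ is $\rho_\vp=\rho-\ddb F$, and we normalize the scalar curvature as $s_\vp=\tr_\vp\rho_\vp$.

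\subsection{The scalar equation}
For $\vp\in\cH_G$, consider the invariant functions whose $\om_\vp$-Hamiltonian fields lie in the Lie algebra of $G$. Let $h_\vp$ be the $L^2(\mu_\vp)$-projection of $s_\vp$ onto this space. By \cite{fm}, the holomorphic field $X=g_\vp^{j\bar k}(h_\vp)_{\bar k}\partial_j$ does not depend on $\vp$, and $h_\vp=h_0+X\vp$. The extrema of $h_\vp$ occur at zeros of $X$, so $|h_\vp|\le\sup|h_0|$, as observed in \cite{si}.

By definition, $\Pi\rho_\vp=\rho+\ddb P$ has trace $h_\vp$. Up to adding a function of $t$ to the potential, (\ref{flow}) is therefore the same as
\begin{equation}\label{sf}
\dot\vp=F+P,\qquad \Delta P=h_\vp-\tr_\vp\rho,\qquad \int P\,d\nu=0 .
\end{equation}
Solutions are always understood to be $G$-invariant, and we write $\mu_t$ for $\mu_{\vp_t}$. With $\Box=\partial_t-\Delta$, and for a fixed constant $C_0\ge1$, we have
\begin{equation}\label{basic}
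|\Delta P|\le C_0(1+v),\qquad \Box F=\Delta P,\qquad \Box\vp=F+P-n+v .
\end{equation}
Jensen's inequality gives
\begin{equation}\label{mean}
\frac{d}{dt}\int\vp_t\,d\nu=\int F\,d\nu\le0 .
\end{equation}

\begin{proposition}\label{local}
For every $\vp_0\in\cH_G$, equation {\rm(\ref{sf})} has a unique smooth solution for a short time.
\end{proposition}

\begin{proof}
For maximal $G$ this is the theorem of \cite{si}. For trivial $G$ it is proved in \cite{cz}, by a method that applies to any $G$. Indeed, by Schauder theory, $\vp\mapsto P$ is a smooth map from the K\"ahler potentials in the invariant little H\"older space $h^{l+2,\beta}$ to that same space. So $\vp\mapsto F+P$ is smooth with values in $h^{l,\beta}$, and its linearization differs from $\Delta$ by a compact operator. The theory of \cite{an} gives a unique local solution for each $l$. For $l\ge2$, the Schauder argument that ends the proof of Proposition \ref{higher} below shows that it is smooth for $t>0$. Smoothness at $t=0$ follows by varying $l$.
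\end{proof}

\subsection{Positive currents}
The closed positive currents in $\Omega$ are the $\om+\ddb\vp$ with $\vp\in\PSH=\PSH(M,\om)$. The \emph{mass} of such a current is that of its non-pluripolar Monge--Amp\`ere measure, namely
$$\lim_{a\to\infty}\mu_{\max(\vp,-a)}(\vp>-a)\in[0,1].$$
Currents of finite energy have mass one, and currents of mass one have zero Lelong numbers. By Skoda's theorem, the Lelong numbers vanish if and only if $e^{-k\vp}\in L^1(\nu)$ for every $k>0$. For these facts, and for the others in this subsection, see \cite{book}.

There are $\alpha,C_1>0$ such that
$$\cK=\Big\{w\in\PSH:\ w\le0,\ \int e^{-\alpha w}d\nu\le C_1\Big\}$$
contains every $w\in\PSH$ with $\sup w=0$. This set is convex, and compact in $L^1$. With $C_2=C_1/\alpha$, every $\vp\in\PSH$ satisfies $\sup\vp\le\int\vp\,d\nu+C_2$. By (\ref{mean}), a solution of (\ref{sf}) with $\int\vp_0\,d\nu\le-C_2$ thus has $\vp_t\le0$ for all $t$.

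The Chern--Levine--Nirenberg inequality says that $\int(-w)\,d\mu_\phi\le\int(-w)\,d\nu+na$ when $w,\phi\in\PSH$, $w\le0$ and $-a\le\phi\le0$. Applying it to $\phi=\max(\vp,-a)$, we get
\begin{equation}\label{cln}
\mu_\vp(\vp>-a,\ w\le-b)\le Ca/b\qquad(\vp\in\cH,\ \vp\le0,\ w\in\cK,\ a\ge1,\ b>0).
\end{equation}
It also gives $\Capa(w\le-b)\le C/b$ for $w\in\cK$, where $\Capa(E)=\sup\{\mu_\phi(E):\phi\in\PSH,\ -1\le\phi\le0\}$.

We say that $\vp^j\to\vp$ \emph{in capacity} if $\Capa(|\vp^j-\vp|>\delta)\to0$ for every $\delta>0$. Currents converge in capacity if their potentials, normalized to have the same $\nu$-mean, do so. This implies weak convergence. Decreasing sequences in $\PSH$ converge in capacity to their limit, unless that limit is identically $-\infty$. If uniformly bounded $\phi_j\in\PSH$ converge in capacity to $\phi\in\PSH$, then $\int\phi_j\,d\mu_{\phi_j}\to\int\phi\,d\mu_\phi$.

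\subsection{Three elliptic estimates}
We use Yau's solution of the Calabi conjecture \cite{ya} freely. We also need the following estimates for $\vp\in\cH$, in which $C$ and $\beta\in(0,1)$ depend only on $B$ and $p$.
\begin{enumerate}
\item[(E1)] If $\int e^{2F}d\nu\le B$, then $\osc\vp\le C$. This is due to Ko\l odziej \cite{ko}.
\item[(E2)] If $|F|\le B$, and $f$ is a smooth function with $\int f\,d\nu=0$ and $|\Delta f|\le v$, then $\|f\|_{C^\beta(M,\om)}\le C$. This is \cite[Corollary 1.5]{tz}; see also \cite{ccx}.
\item[(E3)] If $\|F\|_{W^{1,p}(M,\om)}\le B$ with $p>2n$, then $\|\vp-\sup\vp\|_{C^{2,\beta}(M,\om)}\le C$. This is due to Chen and He \cite{ch}, and is elementary for $n=1$.
\end{enumerate}

\section{The pseudo-differential term}\label{s3}
Time plays no role in this section. We say that $\psi\in\cH$ is \emph{subordinate} to $\vp\in\cH$ if $\sup\psi=0$ and $\mu_\psi\le2\mu_\vp$.

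Comparison with an auxiliary Monge--Amp\`ere equation goes back to Chen and Cheng \cite{cc}, and it has been used to bound Green's functions in \cite{gpss,gt}. Closest to the next lemma is the weighted exponential integrability of $P$ that Tian and Zheng \cite{tz} obtain from the envelopes of $A\vp\pm P$. What matters for us is that $A$ depends only on the fraction $\theta$, and that no entropy or energy bound is assumed.

\begin{lemma}\label{barrier}
For every $\theta\in(0,1)$ there are constants $A>C_0$ and $B$ with the following property. Let $\vp\in\cH_G$ and $q\ge1$ satisfy
\begin{equation}\label{anchor}
\vp\le0,\qquad \mu_\vp(\vp>-q)\ge\theta .
\end{equation}
Then there are $\psi_+$ and $\psi_-$, subordinate to $\vp$, such that
$$\pm P\ge(A-C_0)\psi_\pm-A\vp-Bq .$$
In particular, $\pm P\ge A\psi_\pm-Bq$.
\end{lemma}

\begin{proof}
Let $m$ be a median of $P$ for the restriction of $\mu_\vp$ to $\{\vp>-q\}$. The open set $U=\{\vp>-q,\ P>m-1\}$ has measure at least $\theta/2$. Since $(1+\theta/4)(1-\theta/2)<1$, there is a smooth $f$ with $0<f\le1+\theta/4$ and $\int f\,d\mu_\vp=1$ that equals $1+\theta/4$ outside $U$. Solve $\mu_{\psi_+}=f\mu_\vp$ with $\sup\psi_+=0$.

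Define $\delta>0$ by $(1+\delta)^n=1+\theta/4$. Outside $U$, the arithmetic-geometric mean inequality gives $\tr_\vp\om_{\psi_+}\ge n(1+\delta)$. So there the function $Q=P+A\vp-(A-C_0)\psi_+$ satisfies
$$\Delta Q\le C_0(1+v)+A(n-v)-(A-C_0)\big(n(1+\delta)-v\big)=C_0(1+n)-(A-C_0)n\delta .$$
Fix $A$ so large that this is negative. Then $Q$ attains its minimum in $U$, where $Q\ge m-1-Aq$. The same argument applies to $-P$, and so
$$\pm(P-m)\ge(A-C_0)\psi_\pm-A\vp-Aq-1 .$$
Integrating both inequalities against $\nu$, and using $\vp\le0$, we find $|m|\le AC_2+Aq+1$. The lemma follows.
\end{proof}

In order to propagate (\ref{anchor}), we have to convert lower bounds for the potential into lower bounds for the measure.

\begin{lemma}\label{mass}
Given $a\ge1$ and $\eta\in(0,1)$, there is $q=q(a,\eta)\ge a$ with the following property. Let $\vp,\phi\in\cH$ be non-positive, let $w\in\cK\cap\cH$, and suppose that $\vp\ge(1-\eta')\phi+\eta'w-a$ for some $\eta'\in[0,\eta]$. Then
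$$\mu_\vp(\vp>-q)\ge\mu_\phi(\phi>-a)-(2n+1)\eta .$$
\end{lemma}

\begin{proof}
By (\ref{cln}) there is $b=b(a,\eta)$ with $\mu_\phi(\phi>-a,\ w\le-b)\le\eta$. Put
$$q=(2a+b)/\eta,\qquad \xi=(1-\eta')\phi+\eta'w-a,\qquad U=\{(1-\eta)\vp-\eta q<\xi\}.$$
Since $\xi\le\vp\le0$, we have $\{\phi>-a,\ w>-b\}\subset U\subset\{\vp>-q\}$. Now $\mu_\xi\ge(1-\eta)^n\mu_\phi$, while $\mu_{(1-\eta)\vp}$ exceeds $(1-\eta)^n\mu_\vp$ by a positive measure of total mass at most $n\eta$. The Bedford--Taylor comparison principle therefore gives
$$\mu_\phi(U)-n\eta\le\mu_\xi(U)\le\mu_{(1-\eta)\vp}(U)\le\mu_\vp(U)+n\eta ,$$
and $\mu_\phi(U)\ge\mu_\phi(\phi>-a)-\eta$.
\end{proof}

When $\theta$ is close to one, subordinate potentials are much more integrable than a general element of $\cK$. The next lemma is a uniform version of the vanishing of Lelong numbers for currents of full mass; compare \cite{ddl}.

\begin{lemma}\label{tail}
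Let $\gamma\in(0,1)$ and $q\ge1$. If $\vp\in\cH$ satisfies $\vp\le0$ and $\mu_\vp(\vp\le-q)\le\gamma^n/4$, then every $\psi$ subordinate to $\vp$ satisfies $\int e^{-\alpha\psi/\gamma}d\nu\le C(q,\gamma)$.
\end{lemma}

\begin{proof}
By (\ref{cln}) there is $b=b(q,\gamma)$ such that
$$\mu_\psi(\psi\le-b)\le2\big(\gamma^n/4+Cq/b\big)<\gamma^n .$$
Hence there is a smooth $f>0$ with $\int f\,d\mu_\psi=1$ and $f>\gamma^{-n}$ on the compact set $\{\psi\le-b\}$. Solve $\mu_\chi=f\mu_\psi$ with $\sup\chi=0$. At a minimum point of $\psi-\gamma\chi$ we have $\om_\psi\ge\gamma\om_\chi$. So $\gamma^nf\le1$ there, which forces $\psi>-b$ at that point. Consequently $\psi\ge\gamma\chi-b$ on $M$, and $\chi\in\cK$.
\end{proof}

\section{Estimates along the flow}\label{s4}
\subsection{A substitute for the comparison principle}
The following proposition is modeled on the estimate for $t\dot\vp$ along the K\"ahler--Ricci flow in \cite{gz}. The new ingredient is the average $w$, which absorbs the non-local term.

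\begin{proposition}\label{key}
Let $\vp_t$, $0\le t\le\tau\le1$, be a smooth solution of {\rm(\ref{sf})} that satisfies {\rm(\ref{anchor})} at every time, with fixed $\theta$ and $q$. Let $A$ be as in Lemma {\rm\ref{barrier}}, and put $\eta=\eta(\tau)=1-e^{-A\tau}\le A\tau$. There is $w\in\cK\cap\cH$ such that
\begin{align}
F_\tau&\le-\vp_0/\tau-Aw+Cq,\label{Fup}\\
\vp_\tau&\ge(1-\eta)\vp_0+\eta w-\eta\,(Cq+n|\log\eta|),\label{low1}\\
\vp_\tau&\ge\eta w-C'.\label{low2}
\end{align}
Here $C$ depends only on $\theta$, and $C'$ only on $\theta$, $q$ and an upper bound for $\int e^{-2\vp_0/\tau}d\nu$. The function $w$ is a finite convex combination of functions $(1-C_0/A)\psi$, where each $\psi$ is subordinate to some $\vp_t$ with $t\in[0,\tau]$.
\end{proposition}

\begin{proof}
Divide $[0,\tau]$ into finitely many intervals, on each of which $P+A\vp$ varies by at most $1$ in the uniform norm. On each interval put $w_t=(1-C_0/A)\psi_+$, with $\psi_+$ given by Lemma \ref{barrier} at the left endpoint. Then
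$$P_t+A\vp_t-Aw_t\ge-(B+1)q,\qquad A\,\om_{w_t}\ge C_0\,\om .$$
Define
$$\zeta_t=e^{At}\vp_t-\vp_0-A\int_0^te^{Ar}w_r\,dr,\qquad \ell(t)=\frac{e^{At}-1}{A}.$$
On each interval we have $\dot\zeta\ge e^{At}(F-(B+1)q)$. Moreover
$$\ddb\zeta_t=e^{At}\om_{\vp_t}-\om_{\vp_0}-A\int_0^te^{Ar}\om_{w_r}\,dr\le e^{At}\om_{\vp_t}-C_0\ell\,\om ,$$
so that $\Delta\zeta\le ne^{At}-C_0\ell v$. By (\ref{basic}),
$$\Box(\ell F-\zeta)=e^{At}F+\ell\Delta P-\dot\zeta+\Delta\zeta\le C_0\ell+e^{At}\big((B+1)q+n\big)\le Cq\,\dot\ell .$$
The continuous function $\ell F-\zeta$ vanishes at $t=0$. Applying the maximum principle on one interval after another, we get $\ell F-\zeta\le Cq\ell$. With $w=\ell(\tau)^{-1}\int_0^\tau e^{Ar}w_r\,dr$, this reads
\begin{equation}\label{master}
F_\tau\le\frac A\eta\big(\vp_\tau-(1-\eta)\vp_0-\eta w\big)+Cq .
\end{equation}
Since $\vp_\tau,\vp_0\le0$ and $A(1-\eta)/\eta=1/\ell(\tau)\le1/\tau$, we obtain (\ref{Fup}).

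At a minimum point of $\vp_\tau-(1-\eta)\vp_0-\eta w$ we have $\om_{\vp_\tau}\ge\eta\,\om_w\ge(\eta C_0/A)\,\om$. So $F_\tau\ge n\log(\eta C_0/A)$ there, and (\ref{master}) yields (\ref{low1}).

Finally, let $Z=\int e^{-\vp_0/\tau}d\nu\ge1$, and solve $\mu_\chi=Z^{-1}e^{-\vp_0/\tau}\nu$ with $\sup\chi=0$. By (E1), $\chi$ is bounded in terms of $\int e^{-2\vp_0/\tau}d\nu$. Put $\xi=(1-\eta)\chi+\eta w$. At a minimum point of $\vp_\tau-\xi$ we have $\om_{\vp_\tau}\ge e^{-A\tau}\om_\chi$. Combined with (\ref{master}) and $\chi\le0$, this gives, at that point,
$$-nA\tau-\log Z-\frac{\vp_0}\tau\le F_\tau\le\frac A\eta(\vp_\tau-\xi)-\frac{\vp_0}\tau+Cq .$$
Thus $\vp_\tau-\xi\ge-(nA+\log Z+Cq)$ on $M$, which proves (\ref{low2}).
\end{proof}

For $0<\theta\le1/2$ and $a\ge2$, we introduce the set of initial conditions
$$\cA(\theta,a)=\Big\{\vp\in\cH_G:\ \int\vp\,d\nu\le-C_2,\ \ \mu_\vp(\vp>-a)\ge2\theta\Big\}.$$

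\begin{proposition}\label{persist}
There are $q\ge1$ and $\tau_0\in(0,1]$, depending only on $\theta$ and $a$, such that every smooth solution on $[0,\tau]$, $\tau\le\tau_0$, with $\vp_0\in\cA(\theta,a)$ satisfies {\rm(\ref{anchor})} at every time.
\end{proposition}

\begin{proof}
We already know that $\vp_t\le0$. Let $\eta_0=\theta/(4n+2)$, and let $q=q(a,\eta_0)$ be as in Lemma \ref{mass}. Choose $\tau_0$ so that $A\tau_0\le\eta_0$, and so that the last term in (\ref{low1}) has absolute value at most $1$ for all times up to $\tau_0$.

The function $t\mapsto\mu_t(\vp_t>-q)$ is lower semicontinuous, and it is at least $2\theta$ at $t=0$. Let $t^*\in(0,\tau]$ be the supremum of those $t$ for which it is at least $\theta$ on $[0,t]$. Applying (\ref{low1}) at a time slightly before $t^*$, we get $\vp_{t^*}\ge(1-\eta)\vp_0+\eta w-2$ with $\eta\le\eta_0$. By Lemma \ref{mass}, $\mu_{t^*}(\vp_{t^*}>-q)\ge3\theta/2$. Lower semicontinuity now forces $t^*=\tau$.
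\end{proof}

\subsection{The volume form}
In this subsection and the next, a quantity is called \emph{controlled} if, for every $t_0>0$, it is bounded on $[t_0,\tau]$ by a constant that depends only on $t_0$ and on the data in the statement being proved.

\begin{proposition}\label{volume}
There is $\tau_1=\tau_1(\theta,a)\in(0,\tau_0]$ with the following property. Let $\vp_t$ be a smooth solution on $[0,\tau]$, $\tau\le\tau_1$, such that $\vp_0\in\cA(\theta,a)$ and
\begin{equation}\label{skoda}
\int e^{-k\vp_0}d\nu\le N(k)\qquad\text{for all }k>0 .
\end{equation}
Then $\|\vp_t\|_\infty$ and $\|F_t\|_\infty$ are controlled in terms of $\theta$, $a$ and the function $N$.
\end{proposition}

\begin{proof}
Put
$$\gamma=\min\Big(\frac12,\frac\alpha{4A}\Big),\qquad \eta_1=\frac{\gamma^n}{8n+4},\qquad \tau_1=\min\Big(\tau_0,\frac{\eta_1}A\Big).$$
By Proposition \ref{persist}, we may use Proposition \ref{key} on any subinterval of $[0,\tau]$.

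We first show that almost all of the volume lies at a controlled depth. By (\ref{low2}) on $[0,t]$ and (\ref{skoda}),
\begin{equation}\label{depth}
\vp_t\ge\eta(t)\,w^t-C',\qquad w^t\in\cK\cap\cH,\qquad \eta(t)\le At\le\eta_1,
\end{equation}
with $C'$ controlled. Lemma \ref{mass}, with $\phi=0$, gives a controlled $q'$ such that $\mu_t(\vp_t\le-q')\le\gamma^n/4$. By Lemma \ref{tail}, the integral $\int e^{-4A\psi}d\nu$ is controlled for all $\psi$ subordinate to $\vp_t$.

Next let $\sigma=\gamma/2$. We apply (\ref{Fup}) on $[\sigma t,t]$, and (\ref{depth}) at time $\sigma t$. This gives
$$F_t\le-\frac{2\vp_{\sigma t}}t-Aw+Cq\le-2A\sigma\,w^{\sigma t}-Aw+C'',$$
with $C''$ controlled. Here $w$ is bounded below by a convex combination of potentials subordinate to the $\vp_r$, $r\in[\sigma t,t]$. By convexity of the exponential, $\int e^{-4Aw}d\nu$ is controlled. Also $\int e^{-8A\sigma w^{\sigma t}}d\nu\le C_1$, because $8A\sigma\le\alpha$. By the Cauchy--Schwarz inequality, $\int e^{2F_t}d\nu$ is controlled.

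Now (E1) controls the oscillation of $\vp_t$ and of every potential subordinate to it. Since $-q<\sup\vp_t\le0$, it controls $\|\vp_t\|_\infty$. Lemma \ref{barrier} then controls $\|P_t\|_\infty$, and (\ref{Fup}) on $[t/2,t]$ controls $F_t$ from above.

For the lower bound, we use (\ref{basic}) and $v\ge ne^{-F/n}$. On $[t_0,\tau]$ they give
$$\Box\big((t-t_0)F+(C_0+1)\vp\big)\ge(C_0+2)F+ne^{-F/n}-C\ge-C .$$
By the minimum principle, $(t-t_0)F\ge-C$ there.
\end{proof}

\subsection{Higher derivatives}
Cheng and Tian \cite{ct}, building on \cite{cc}, showed for the pseudo-Calabi flow that a modulus of continuity for $P$ leads to a $W^{1,p}$ bound for $F$, and hence to full regularity. We give a version of this step that allows a non-constant $h_\vp$ and makes no use of initial values.

\begin{proposition}\label{higher}
Let $\vp_t$ be a smooth solution on $[0,\tau]$, $\tau\le1$, with $|\vp|+|F|\le B$. Then $\sup v$ and all derivatives of $\vp$ are controlled in terms of $B$.
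\end{proposition}

\begin{proof}
Put $u=\tr_\om\om_\vp$. Since $F$ is bounded, $u$ and $v$ are bounded away from zero, $u\le Cv^n$ and $v\le Cu^n$. In particular $|\Delta P|\le Cv$, and (E2) bounds $P$ in $C^\beta$. Given $\ep>0$, we can therefore write, at each time,
$$P=P_1+P_2,\qquad |P_1|\le\ep,\qquad \|P_2\|_{C^2(M,\om)}\le C_\ep .$$
Then $|\Delta P_1|+|\n P_2|^2\le C_\ep v$. We never differentiate this decomposition in time. We shall use twice that an inequality $Y'\le-cY^{1+\delta}+C$, with $c,\delta>0$, bounds $Y$ at later times independently of its initial value.

\smallskip
\emph{Step 1: $u$ is controlled in every $L^p$.} Fix $p\ge2$. In this step, integrals are taken against $\nu=e^{-F}\mu_\vp$. The Aubin--Yau inequality
$$\Delta\log u\ge-Cv-u^{-1}\tr_\om\rho_\vp,$$
together with $\dot\om_\vp=-\rho_\vp+\rho+\ddb P$, gives $\Box\log u\le Cv+u^{-1}\Delta_0P$. So for $L>0$, the function $Q=\log u-L\vp+F^2$ satisfies
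$$\Box Q\le(C-L)v-2|\n F|^2+u^{-1}\Delta_0P_1+C_{L,\ep},$$
with $C$ independent of $L$ and $\ep$. Let $Y=\int e^{pQ}$. We integrate by parts, the first time for $\om_\vp$ and the second time for $\om$, and use $|\n f|_0^2\le u|\n f|^2$:
\begin{align*}
\int e^{pQ}\Delta Q&=\int e^{pQ}\big(-p|\n Q|^2+\langle\n Q,\n F\rangle\big),\\
\int e^{pQ}u^{-1}\Delta_0P_1&=-\int e^{pQ}u^{-1}\big\langle\n P_1,\ (p-1)\n Q+2F\n F-L\n\vp\big\rangle_0\\
&\le\int e^{pQ}|\n P_1|\big(p|\n Q|+2B|\n F|+Lu^{-1/2}|\n\vp|_0\big).
\end{align*}
By Young's inequality, with $K=p+2B^2+1$,
$$\frac{Y'}p\le\int e^{pQ}\Big((C-L)v-|\n Q|^2-|\n F|^2+K|\n P_1|^2+L^2u^{-1}|\n\vp|_0^2+C_{L,\ep}\Big).$$
One more integration by parts gives
$$\int e^{pQ}|\n P_1|^2=-\int e^{pQ}P_1\big(\Delta P_1+\langle\n P_1,p\n Q-\n F\rangle\big),$$
and hence
$$\int e^{pQ}|\n P_1|^2\le\int e^{pQ}\Big(C_\ep v+2\ep^2p^2\big(|\n Q|^2+|\n F|^2\big)\Big).$$
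Choose $\ep$ with $2K\ep^2p^2\le1$, and then $L=C+KC_\ep+1$. Now $e^{pQ}$ is comparable to $u^p$, so
$$Y'\le-c\int u^pv+C\int u^p+C\int u^{p-1}|\n\vp|_0^2 .$$
The Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities for $\om$ give
$$\|\n\vp\|_{L^{2p}}^2\le C\|\vp\|_\infty\|\vp\|_{W^{2,p}}\le C\|u\|_{L^p}.$$
So the last integral is at most $C\int u^p$. Since $v\ge cu^{1/n}$, we conclude that $Y'\le-cY^{1+1/(np)}+C$. Thus $u$, and with it $v$, is controlled in every $L^p$.

\smallskip
\emph{Step 2: $\n F$ is controlled in every $L^p$.} In this step, integrals are taken against $\mu_\vp$. Fix an integer $m\ge3+(4B+1)^2$, and put $y=|\n P_1|^2$ and $z=|\n F|^2$. We use Bochner's formula
$$\Delta|\n f|^2=|\n^2f|^2+\rho_\vp(\n f,\n f)+2\langle\n f,\n\Delta f\rangle .$$
Here $|\n^2f|^2=\sum|f_{jk}|^2+\sum|f_{j\bar k}|^2$ and $\chi(\n f,\n f)=\sum\chi_{j\bar k}f_{\bar j}f_k$ in a unitary frame.

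Take $f=P_1$, multiply by $y^{m-1}$ and integrate. The left side contributes a non-positive amount. Write $\rho_\vp=\rho-\ddb F$, and integrate by parts once in each of the terms containing $\ddb F$ and $\n\Delta P_1$. We obtain
$$\int y^{m-1}|\n^2P_1|^2\le C\int\Big(y^mv+\big(y^{m-1/2}z^{1/2}+y^{m-1}|\Delta P_1|\big)|\n^2P_1|\Big),$$
and therefore
$$\int y^{m-1}|\n^2P_1|^2\le C\int\big(y^{m+1}+z^{m+1}\big)+C_\ep\int v^{m+1},$$
with $C$ independent of $\ep$. On the other hand, $\int y^{m+1}=\int y^m\langle\n P_1,\n P_1\rangle\le C\ep\int y^m|\n^2P_1|$. By the Cauchy--Schwarz inequality, $\int y^{m+1}\le C\ep^2\int y^{m-1}|\n^2P_1|^2$. Combining these estimates and adding $P_2$, we get, for all small $\ep$,
\begin{equation}\label{gradP}
\int|\n P|^{2m+2}\le C\ep^2\int z^{m+1}+C_\ep\int v^{m+1}.
\end{equation}

Bochner's formula and the flow equation also give
$$\Box z=-|\n^2F|^2-(\rho+\ddb P)(\n F,\n F)+2\langle\n F,\n\Delta P\rangle .$$
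Let $W=\int z^me^{F^2}$. Since $\partial_t\mu_\vp=\dot F\mu_\vp$ and $\dot F=\Delta F+\Delta P$, integration by parts yields $W'=-S+R$, where
\begin{align*}
S&=\int e^{F^2}\Big(m(m-1)z^{m-2}|\n z|^2+m(4F+1)z^{m-1}\langle\n z,\n F\rangle+(4F^2+2F+2)z^{m+1}\Big),\\
R&=\int e^{F^2}\Big(mz^{m-1}\Box z+(2F+1)z^m\Delta P\Big).
\end{align*}
Completing the square, and using the choice of $m$, we find
$$S\ge\int e^{F^2}\Big(\frac74-\frac{(4F+1)^2}{4(m-1)}\Big)z^{m+1}\ge\int z^{m+1}.$$
In $R$ we integrate by parts once in the terms containing $\ddb P$ and $\n\Delta P$, and use $|\Delta P|\le Cv$:
\begin{align*}
R&\le-\int z^{m-1}|\n^2F|^2+C\int\big(z^{1/2}|\n P|+v\big)\big(z^{m-1}|\n^2F|+z^m\big)\\
&\le\frac12\int z^{m+1}+C\int\big(|\n P|^{2m+2}+v^{m+1}\big).
\end{align*}
By (\ref{gradP}) with $\ep$ small, and by Step 1, we have $W'\le-cW^{1+1/m}+C$ on each interval $[t_0,\tau]$. So $W$ is controlled. As $m$ is arbitrarily large and $|\n F|_0^2\le uz$, the function $F$ is controlled in every $W^{1,p}(M,\om)$.

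\smallskip
\emph{Step 3.} By (E3), $\vp_t$ is controlled in $C^{2,\beta}$. Since $F$ is bounded, $v$ is then controlled too. Suppose that $\vp_t$ is controlled in $C^{l+2,\beta}$. As $\dot\vp$ is bounded, interpolation shows that the spatial derivatives of $\vp$ of order at most $l+2$ are H\"older continuous in space and time. The coefficients and the right side of
$$\Box F=h_\vp-\tr_\vp\rho$$
are smooth functions of the spatial $2$-jet of $\vp$. So the interior parabolic Schauder estimates control $F_t$ in $C^{l+2,\beta'}$ for some $\beta'>0$. The elliptic ones, applied to derivatives of $\om_\vp^n=e^F\om^n$, then control $\vp_t$ in $C^{l+4,\beta'}$. By induction we control all spatial derivatives, and (\ref{sf}) then controls the time derivatives.
\end{proof}

Propositions \ref{volume} and \ref{higher} combine into the following a priori estimate.

\begin{theorem}\label{smoothing}
Let $\vp_t$ be a smooth solution of {\rm(\ref{sf})} on $[0,\tau]$, $\tau\le\tau_1(\theta,a)$, whose initial value lies in $\cA(\theta,a)$ and satisfies {\rm(\ref{skoda})}. For every $t_0>0$, the function $\tr_\vp\om$ and each derivative of $\vp$, of any order $l\ge0$, are bounded on $M\times[t_0,\tau]$ in terms of $\theta$, $a$, $N$, $t_0$ and $l$ alone.
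\end{theorem}

In particular, energy alone controls the smoothing. Let $I(\om_\vp)=\int\vp\,(d\nu-d\mu_\vp)$ be Aubin's functional.

\begin{corollary}\label{energy}
For every $K$ there are $\tau\in(0,1/2]$ and a $C^\infty$-compact set of invariant K\"ahler metrics that contains $\om_t$, $\tau\le t\le2\tau$, for every smooth solution on $[0,2\tau]$ with $I(\om_0)\le K$.
\end{corollary}

\begin{proof}
Normalize $\int\vp_0\,d\nu=-C_2$. Then $-C_2\le\sup\vp_0\le0$, and $\mu_{\vp_0}(\vp_0\le-q)\le(K+C_2)/q$ for all $q>0$. So $\vp_0\in\cA(1/4,a)$ with $a=a(K)$. Lemma \ref{tail}, applied to $\psi=\vp_0-\sup\vp_0$ for each $\gamma$, gives (\ref{skoda}) with $N$ depending only on $K$. Now apply Theorem \ref{smoothing}.
\end{proof}

\section{Global solvability of the extremal flow equation}\label{s5}
\subsection{Smooth initial data}
For trivial $G$, the next proposition is the long time existence theorem of \cite{ccx,tz}.

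\begin{proposition}\label{global}
For every $\vp_0\in\cH_G$, the solution of {\rm(\ref{sf})} exists for all $t\ge0$.
\end{proposition}

\begin{proof}
We first note, by an argument in the manner of \cite{gl}, that
\begin{equation}\label{linear}
\psi\in\cH,\quad\mu_\psi\le e^b\nu,\quad b\ge0\qquad\Longrightarrow\qquad\osc\psi\le C(1+b).
\end{equation}
Indeed, let $\sup\psi=0$, and solve $\mu_\chi=Z^{-1}e^{-\alpha\psi/2}\nu$ with $\sup\chi=0$. Here $1\le Z\le C_1$, and $\chi\ge-C$ by (E1). At a minimum point of $\psi-\chi$ we have $Z^{-1}e^{-\alpha\psi/2}\le e^b$. This bounds $\psi-\chi$ from below by $-C(1+b)$, and (\ref{linear}) follows.

Suppose that the maximal interval of existence is $[0,T)$ with $T<\infty$. After subtracting a constant, we have $\vp_t\le0$. Apply Lemma \ref{barrier} to $\vp_t-\sup\vp_t$, with $\theta=1/2$ and $q=1+\osc\vp_t$. Together with (\ref{linear}), it gives
$$\osc\vp_t+\|P_t\|_\infty\le C(1+\sup F_t).$$
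Let $y(t)=\max(F_t-C_0\vp_t)$, so that $y\ge\sup F_t\ge0$. By (\ref{basic}),
$$\Box(F-C_0\vp)\le C_0(1+n-F-P).$$
At a point where the maximum $y(t)$ is attained, $F\ge\sup F-C_0\osc\vp\ge-C(1+y)$. So the Lipschitz function $y$ satisfies $y'\le C(1+y)$ almost everywhere. Hence $y$ and $\osc\vp_t$ are bounded on $[0,T)$.

The potentials $\vp_t-\int\vp_t\,d\nu-C_2$ are thus uniformly bounded. They satisfy the hypotheses on the initial value in Theorem \ref{smoothing} with fixed $\theta$, $a$ and $N$. Applying that theorem from the time $\max(0,T-\tau_1)$, we see that the solution extends smoothly to $t=T$. Proposition \ref{local} continues it beyond $T$, a contradiction.
\end{proof}

\subsection{Singular initial data}
The hypothesis on the mass enters only through the following observation.

\begin{lemma}\label{lsc}
Let $\vp_0\in\PSH$ have positive mass. There are $\theta\in(0,1/2]$ and $a\ge2$ such that, whenever non-positive $\vp^j\in\cH$ converge to $\vp_0$ in capacity, $\mu_{\vp^j}(\vp^j>-a)\ge2\theta$ for all large $j$.
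\end{lemma}

\begin{proof}
Choose $a\ge2$ so that $\phi=\max(\vp_0,-a)$ satisfies $\mu_\phi(\vp_0>-a)>0$. The functions $\phi_j=\max(\vp^j,-a)$ are uniformly bounded and converge to $\phi$ in capacity. Hence
$$a\,\mu_{\vp^j}(\vp^j>-a)\ge\int(\phi_j+a)\,d\mu_{\phi_j}\longrightarrow\int(\phi+a)\,d\mu_\phi>0 .\qedhere$$
\end{proof}

In the next two propositions, $\vp_0\in\PSH$ is $G$-invariant and has positive mass.

\begin{proposition}\label{exist}
If the Lelong numbers of $\vp_0$ vanish, there is a smooth solution of {\rm(\ref{sf})} on $(0,\infty)$ that converges to $\vp_0$ in $L^1$ and in capacity as $t\to0$.
\end{proposition}

\begin{proof}
We may assume that $\int\vp_0\,d\nu<-C_2$. By Demailly's regularization theorem (see \cite{book}) and averaging over $G$, there are $\vp_0^j\in\cH_G$ decreasing to $\vp_0$. By Lemma \ref{lsc}, they lie in a fixed $\cA(\theta,a)$ for large $j$. They satisfy (\ref{skoda}) with $N(k)=\int e^{-k\vp_0}d\nu$, which is finite by Skoda's theorem.

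The solutions $\vp_t^j$ with these initial values exist for all time, by Proposition \ref{global}. By Theorem \ref{smoothing}, a subsequence converges smoothly on compact subsets of $M\times(0,\tau_1]$ to a path $\vp_t$ in $\cH_G$. This path solves (\ref{sf}), and Proposition \ref{global} extends it to $(0,\infty)$.

It remains to identify the initial value. For $t\le\tau_1$, Proposition \ref{persist} and (\ref{low1}) give
$$\vp_t^j\ge\vp_0+\eta(t)w_t^j-\delta(t),$$
where $w_t^j\in\cK$, and where $\delta(t)$ is independent of $j$ and tends to $0$ with $t$. Since $\cK$ is compact, there is $w_t\in\cK$ such that
\begin{equation}\label{attain}
\vp_t\ge\vp_0+\eta(t)w_t-\delta(t).
\end{equation}
This holds almost everywhere, and hence everywhere. By (\ref{mean}), also $\int\vp_t\,d\nu\le\int\vp_0\,d\nu$. So the difference of the two sides of (\ref{attain}) is non-negative and its integral tends to zero. It follows that $\vp_t\to\vp_0$ in $L^1$.

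For $\ep>0$ and small $t$, (\ref{attain}) gives
$$\Capa(\vp_t<\vp_0-\ep)\le\Capa\big(w_t\le-\ep/(2\eta(t))\big)\le C\eta(t)/\ep\longrightarrow0 .$$
For any sequence $t_j\to0$, the regularized suprema $(\sup_{i\ge j}\vp_{t_i})^*$ decrease to $\vp_0$, by Hartogs' lemma. They therefore converge in capacity, and so $\Capa(\vp_{t_j}>\vp_0+\ep)\to0$ as well.
\end{proof}

\begin{proposition}\label{necessary}
Suppose that a smooth solution $\om_t$ of {\rm(\ref{flow})}, defined for small $t>0$, converges to $\om+\ddb\vp_0$ in capacity as $t\to0$. Then the Lelong numbers of $\vp_0$ vanish.
\end{proposition}

\begin{proof}
Let $\phi_t$ be the potential of $\om_t$ with $\int\phi_t\,d\nu=-C_2$, and normalize $\vp_0$ in the same way. By Lemma \ref{lsc}, the $\phi_r$ lie in a fixed $\cA(\theta,a)$ for all small $r$.

Fix a small $t\le\tau_0$. For $0<r<t$, let $\vp$ be the path of potentials of the given metrics on $[r,t]$ that solves (\ref{sf}) with $\vp_r=\phi_r$. By Proposition \ref{persist}, it satisfies (\ref{anchor}) with $q$ independent of $r$. In particular $\sup\vp_t\ge-q$, and so $\vp_t\ge\phi_t-q$.

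By Lemma \ref{barrier}, $P\le Bq-A\psi_-$ at every time, and hence $\int e^{\alpha P/A}d\nu\le C$. Also $\int e^Fd\nu=1$. With $c=\frac12\min(1,\alpha/A)$, the Cauchy--Schwarz inequality gives $\int e^{c\dot\vp}d\nu\le C$. By Jensen's inequality in the time variable,
$$\int\exp\Big(c\,\frac{\phi_t-q-\phi_r}{t-r}\Big)d\nu\le\int\exp\Big(c\,\frac{\vp_t-\vp_r}{t-r}\Big)d\nu\le C .$$
Let $r\to0$ along a sequence for which $\phi_r\to\vp_0$ almost everywhere. As $\phi_t$ is bounded, Fatou's lemma shows that $e^{-c\vp_0/t}$ is integrable. Since $c$ is fixed and $t$ is arbitrarily small, the Lelong numbers vanish.
\end{proof}

Propositions \ref{local}, \ref{global}, \ref{exist} and \ref{necessary} together prove our main result.

\begin{theorem}\label{main}
Let $\Omega$ be a K\"ahler class on a closed connected complex manifold, and let $G$ be a compact group of automorphisms preserving $\Omega$. Let $\Theta\in\Omega$ be a $G$-invariant closed positive current whose non-pluripolar Monge--Amp\`ere mass is not zero. The following are equivalent.
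\begin{enumerate}
\item[a)] All Lelong numbers of $\Theta$ vanish.
\item[b)] For some $T>0$, the flow $\partial_t\om_t=\Pi_t\rho_t-\rho_t$ has a smooth $G$-invariant solution on $(0,T)$ that converges to $\Theta$ in capacity as $t\to0$.
\item[c)] There is such a solution on $(0,\infty)$.
\end{enumerate}
If $\Theta$ is a smooth K\"ahler metric, there is exactly one solution with this initial value that is smooth on $M\times[0,\infty)$.
\end{theorem}

\subsection{Convergence}
The reduced automorphism group of $(M,J)$ is the connected group generated by the holomorphic vector fields with zeros. We now assume that $G$ contains a maximal compact torus $\TT$ of this group, as a maximal compact $G$ does. Put
$$I_\TT(\om')=\inf_{\sigma\in\TT^{\mathbb C}}I(\sigma^*\om').$$
Let $\kappa$ be the relative $K$-energy on $\TT$-invariant metrics, defined up to a constant by
$$d\kappa(\dot\vp)=-\int\dot\vp\,(s_\vp-h_\vp)\,d\mu_\vp ,$$
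where $h_\vp$ is formed with the group $\TT$. It is invariant under $\TT^{\mathbb C}$. If $\Omega$ contains an extremal metric, then it contains a $\TT$-invariant one \cite{ca}. In that case there are $c,C>0$ such that
\begin{equation}\label{coercive}
\kappa\ge c\,I_\TT-C
\end{equation}
on $\TT$-invariant metrics; see \cite{he} and \cite[Theorem 1]{ajl}. For the pseudo-Calabi flow with smooth data, the counterpart of the first assertion below is due to \cite{ccx,tz}.

\begin{theorem}\label{conv}
Suppose that $G\supset\TT$, and let $\om_t$, $t>0$, be any smooth solution of {\rm(\ref{flow})}, for instance one given by Theorem {\rm\ref{main}}. If $\Omega$ contains an extremal metric, then $\om_t$ converges exponentially fast, in every $C^l$ norm, to an extremal metric. If it does not, then $I_\TT(\om_t)\to\infty$.
\end{theorem}

\begin{proof}
For a $G$-invariant metric, project $s_\vp$ onto the space of all Hamiltonians of elements of the Lie algebra of $G$. The result is $G$-invariant, so it equals $h_\vp$. Its Hamiltonian field has zeros and commutes with $\TT$, so it is tangent to $\TT$ by maximality. Thus $h_\vp$ is also the projection associated with $\TT$, and we may assume that $G=\TT$. The flow then commutes with the action of $\TT^{\mathbb C}$.

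Put $f=\dot\vp$ and $D=\int|\n f|^2d\mu_t$. Since $\Delta f=h_\vp-s_\vp$, we have $\frac d{dt}\kappa(\om_t)=-D$.

Suppose first that $I_\TT(\om_{t_j})$ is bounded for some $t_j\to\infty$. By Corollary \ref{energy}, there are $\tau>0$ and $\sigma_j\in\TT^{\mathbb C}$ such that the metrics $\sigma_j^*\om_t$, for $t_j+\tau\le t\le t_j+2\tau$, lie in a compact set. So $\kappa(\om_t)$ is bounded below, and $\int_1^\infty D\,dt<\infty$. Choose times $r_j$ in these intervals with $D(r_j)\to0$. A subsequence of $\sigma_j^*\om_{r_j}$ converges to a metric with $s_\vp=h_\vp$, which is extremal. This proves the second assertion.

Now suppose that $\Omega$ contains an extremal metric. By (\ref{coercive}), $I_\TT(\om_t)$ is bounded for $t\ge1$, and $\int_1^\infty D\,dt<\infty$. By Corollary \ref{energy}, the metrics $\om_t$ with $t\ge2$ lie, modulo $\TT^{\mathbb C}$, in a $C^\infty$-compact set $\mathcal C$. In particular $\n f$ is bounded in each $C^l(M,\om_t)$, and interpolation gives
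\begin{equation}\label{interp}
\|\ddb f\|_{C^l(M,\om_t)}\le C_lD^{1/4}.
\end{equation}

Let $\mathcal Df=\overline\partial\,\n^{1,0}f$. The variation formula for the scalar curvature, together with $\dot h_\vp=\langle\n h_\vp,\n f\rangle$, shows that $g=s_\vp-h_\vp=-\Delta f$ satisfies
$$\dot g=-{\rm Re}\,\mathcal D^*\mathcal Df+\langle\n g,\n f\rangle .$$
Differentiate $D=2\int fg\,d\mu_t-\int|\n f|^2d\mu_t$. The terms containing $\dot f$ cancel, and we find
\begin{align*}
D'&=-2\|\mathcal Df\|_{L^2}^2+\int\big(|\n f|^2\Delta f+(\ddb f)(\n f,\n f)\big)\,d\mu_t\\
&\le-2\|\mathcal Df\|_{L^2}^2+C\|\ddb f\|_\infty D .
\end{align*}
In particular $D'\le CD$. As $D$ is integrable, $D\to0$.

By maximality of $\TT$, the kernel of $\mathcal D$ on invariant real functions consists of the Hamiltonians of $\TT$, constants included. It therefore varies continuously with the metric. For each function $k$ in this kernel, $\int\langle\n f,\n k\rangle\,d\mu_t=\int gk\,d\mu_t=0$. By ellipticity of $\mathcal D^*\mathcal D$ and compactness of $\mathcal C$, it follows that $\|\mathcal Df\|_{L^2}^2\ge cD$ with $c>0$ independent of $t$.

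So $D'\le-cD$ for large $t$. By (\ref{interp}), $\dot\om_t$ decays exponentially in each $C^l(M,\om_t)$. The metrics are therefore uniformly equivalent, and the usual induction on $l$ (see \cite[\S\S14, 17]{ha}) shows that they converge exponentially in each $C^l(M,\om)$. The limit has $D=0$, and so it is extremal.
\end{proof}

\section{Further remarks}
Simanca \cite{si} conjectured that the flow exists for all time and converges, for suitable initial metrics, in every class on a manifold with $c_1<0$ and on a surface with $c_1>0$. By Theorems \ref{main} and \ref{conv}, the choice of initial condition is immaterial. The flow always exists, and it converges exactly when the class contains an extremal metric. For $c_1<0$ this can fail, by the examples of Ross \cite{ro}.

Theorem \ref{main} falls short of the corresponding theory for the K\"ahler--Ricci flow in two respects. The first is the hypothesis that the mass be positive. The proof of Lemma \ref{barrier} gives a constant $A$ of order $1/\theta$. For a current of zero mass, a lower bound like (\ref{low1}) can be expected to supply only a fraction $\theta$ of order $t^n$ at time $t$. The resulting bound for $P$ is not integrable at $t=0$. When $X=0$ and $c_1$ is a multiple of $\Omega$, the flow is the normalized K\"ahler--Ricci flow, and the hypothesis is not needed \cite{gz,dl}. We have no proof of the following in general.

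\begin{conjecture}
Theorem \ref{main} holds without the hypothesis on the mass of $\Theta$.
\end{conjecture}

The second is uniqueness. Proposition \ref{key} compares a solution with a barrier built from that same solution, and it says nothing about the difference of two solutions. Our construction passes to a subsequence, and we have not shown that the limit is independent of this choice.

\begin{conjecture}
A $G$-invariant current of finite energy is the initial value, in the sense of capacity, of only one smooth solution of (\ref{flow}).
\end{conjecture}

\end{document}
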